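\documentclass[a4paper,onecolumn]{IEEEtran}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,booktabs,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\tr}{tr}
\newcommand{\Xc}{\mathcal X}
\newcommand{\Yc}{\mathcal Y}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Mg}{\mathcal M_{\rm G}}
\newcommand{\RQ}{R_{\rm Q}}
\newcommand{\RC}{R_{\rm C}}
\newcommand{\RG}{R_{\rm G}}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\xv}{\boldsymbol x}
\newcommand{\yv}{\boldsymbol y}
\newcommand{\one}{\mathbf 1}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\begin{document}

\title{A Quantum-Receiver Upper Bound\\ for Mismatched Decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}
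\maketitle

\begin{abstract}
We derive an upper bound to the mismatch capacity of discrete memoryless channels, and a sphere-packing exponent, from a chain of auxiliary receivers whose outputs may be quantum states. For every binary-input channel and every additive metric, the bound is strictly smaller than the known auxiliary-channel bounds, except when the best of those equals zero or the Shannon capacity of the decoder's own statistic. The known bounds can therefore be tight only in these two trivial cases. We also tie the binary-input problem to the minimum distance problem of coding theory. For antipodal signalling with impulsive noise and nearest-neighbour decoding, the mismatch capacity is at least the largest rate of binary codes of a given relative distance. On these channels the known bounds never go below the Hamming bound, and classical receivers, on blocks of any length, never take the new bound below the Elias bound. As the impulses become rare, quantum receivers take it below both McEliece--Rodemich--Rumsey--Welch bounds.
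\end{abstract}

\section{Introduction}

A decoder is mismatched when it maximizes a prescribed metric $q$ in place of the channel likelihood \cite{survey}. This models receivers with an inaccurate channel estimate or limited complexity, and it includes zero-error communication as a special case \cite{CN}. The largest rate at which such a decoder is reliable over a discrete memoryless channel (DMC) $W$ is the mismatch capacity $C_q(W)$. No formula for it is known, even for channels with two inputs.

Lower bounds come from random coding. Constant composition codes give the LM rate \cite{Hui,CK}, which can be improved by coding over blocks \cite{CN} and by multiuser constructions \cite{LapMAC,SBach,SMG}. Balakirsky \cite{Bal} claimed that the LM rate is optimal for binary inputs. A counterexample was given in \cite{counter}, and errors in the proof were recently located in \cite{diagnose}.

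Single-letter upper bounds below the Shannon capacity were obtained in \cite{KG1,SB1}. They were improved by Asadi Kangarshahi and Guill\'en i F\`abregas \cite{KG2}, and then by Somekh-Baruch \cite{SB2}, whose bound is, to our knowledge, the strongest available. Each of these works adds an auxiliary output $Z$ to the channel and proves an inequality of the form
\begin{equation}\label{eq:old}
C_q(W)\le \max_{P_X}\ \min_{P_{YZ|X}\in\mathcal M:\ P_{Y|X}=W} I(X;Z).
\end{equation}
The set $\mathcal M$ is chosen so that a codeword which cannot be told apart from the transmitted one by means of $Z$ is also likely to defeat the $q$-decoder. Sphere-packing exponents that vanish at these rates were derived in \cite{KG2,SB2}. Progress has consisted in enlarging $\mathcal M$. This raises the questions of whether \eqref{eq:old} can reach the capacity, and of what is needed if it cannot.

In this paper we answer the first question for all binary-input channels and give a converse that goes beyond \eqref{eq:old}. Our results are as follows.
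\begin{enumerate}
\item For every DMC and real additive metric, we prove a capacity bound and a sphere-packing exponent (Theorems \ref{th:main} and \ref{th:sp}). The auxiliary output may be a quantum state, and it may be disclosed in stages.
\item For every binary-input channel, the new bound is strictly smaller than the bounds in \cite{KG1,SB1,KG2,SB2}, unless the best of them is trivial (Theorem \ref{th:binary}). A version for larger alphabets is given in Theorem \ref{th:compare}.
\item We exhibit binary-input channels for which every converse is also an upper bound on the rate of binary codes of relative distance $\delta$ (Theorem \ref{th:distance}). There the previous bounds are at best the Hamming bound, and classical receivers give at best the Elias bound. In the limit of rare impulses, the new bound is below both bounds of McEliece, Rodemich, Rumsey and Welch (MRRW) \cite{MRRW}.
\end{enumerate}
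We do not obtain a formula for $C_q(W)$.

Several ideas come from earlier work. Correlating an auxiliary output with the true one is the method of \cite{KG1,SB1,KG2}, and drawing two exchangeable codewords given that output appears in \cite{SB2}. Dalai \cite{Dalai} used quantum auxiliary channels to bound classical error exponents. Alrabiah and Guruswami \cite{AG} recently derived and improved the MRRW bounds by applying the pretty good measurement to a quantum encoding of a codeword, and we use their observation that this measurement can be analysed one coordinate at a time. Our accounting over stages is a discrete form of the area theorem \cite{area}. The new elements are the bound itself, the strictness argument, the link with minimum distance, and the operator inequality of Lemma \ref{lem:key}. That inequality is needed because, in mismatched decoding, the competing codeword must differ from the transmitted one in places chosen by the noise.

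Section \ref{sec:prelim} sets the notation and defines auxiliary receivers. Section \ref{sec:main} states the main results, gives examples and compares with earlier bounds. Section \ref{sec:distance} develops the connection with minimum distance. The main results are proved in Section \ref{sec:proofs}, and the matrix inequalities in the Appendix.

\section{Preliminaries}\label{sec:prelim}

The DMC $W$ has finite alphabets $\Xc$ and $\Yc$, with $|\Xc|=J$. The metric is a function $q:\Xc\times\Yc\to\mathbb R$, and $\Gamma>0$ is a constant such that $|q(x',y)-q(x,y)|\le\Gamma$ for all $x,x',y$. Logarithms are to base 2, and $h$ is the binary entropy function.

A codebook $\Cc_n=\{\xv_1,\dots,\xv_M\}$ consists of $M$ distinct sequences in $\Xc^n$ and has rate $\frac1n\log M$. Its average composition $P_{\Cc_n}(x)$ is the fraction of its $nM$ entries that equal $x$. The $q$-decoder selects a message maximizing $q^n(\xv_m,\yv)=\sum_i q(x_{m,i},y_i)$. Our results hold for every rule of resolving ties. The average error probability for equiprobable messages is $P_e^q(\Cc_n,W)$, and $C_q(W)$ is the supremum of the rates at which it can be made to vanish as $n\to\infty$.

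All quantum systems below are finite dimensional. They are a tool of the proof only: the channel, the code and the decoder are classical. A state is a positive semidefinite matrix of unit trace, and a quantum channel is a completely positive trace-preserving map. Negative powers of a matrix are taken on its support. We use the standard properties of von Neumann entropy and mutual information, including strong subadditivity and data processing \cite{Wilde}.

\begin{definition}
A \emph{receiver} $\rho$ is a family of states $\rho_{x,y}$, $(x,y)\in\Xc\times\Yc$, on a system $Q$. We write $\rho_x=\sum_yW(y|x)\rho_{x,y}$, and $\rho\prec\rho'$ if some quantum channel maps $\rho'_x$ to $\rho_x$ for every $x$. The receiver is \emph{classical} if all its states are diagonal. The \emph{perfect} receiver is given by $\rho_{x,y}=\proj{x}$.
\end{definition}

A classical receiver is the same as a channel $P_{YZ|X}$ with $P_{Y|X}=W$ and a finite alphabet for $Z$. The relation $\rho\prec\rho'$ places no condition on how the two receivers are correlated with $Y$.

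\begin{definition}
\emph{Side information} $\tau$ is a family of positive semidefinite matrices $\tau_x$, $x\in\Xc$, on a system $E$, such that $P_\tau(x)=\tr\tau_x$ is a probability distribution. It is classical if every $\tau_x$ is diagonal. We write $I(\rho|\tau)$ for $I(X;Q|E)$ in the state $\sum_x\proj{x}\otimes\rho_x\otimes\tau_x$.
\end{definition}

A distribution $P$ is identified with the one-dimensional side information $\tau_x=P(x)$. Thus $I(\rho|P)$ is the Holevo information of the receiver. In the proofs, $\tau$ will describe what the other coordinates of a codeword reveal about one coordinate.

\begin{definition}
Let $\sigma=\sum_x\rho_x\otimes\tau_x$, and let $(X,Y,X')$ have distribution
\begin{equation}\label{eq:pgm}
\PP[X=x,Y=y,X'=x']=W(y|x)\tr\big[(\rho_{x,y}\otimes\tau_x)\,\sigma^{-1/2}(\rho_{x'}\otimes\tau_{x'})\,\sigma^{-1/2}\big].
\end{equation}
The \emph{gain} and the \emph{error rate} of the pair $(\rho,\tau)$ are
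\begin{equation}
G(\rho,\tau)=\EE[q(X',Y)-q(X,Y)],\qquad D(\rho,\tau)=\PP[X'\ne X].
\end{equation}
\end{definition}

Here $(X,Y)$ has distribution $P_\tau\times W$, and $X'$ is the outcome of the pretty good measurement \cite{HW} on $QE$.

For a classical receiver, put $V=P_{Z|X}$ and
\begin{align}
&\Sc_z=\{x:V(z|x)>0\},\qquad \Yc_{x,z}=\{y:P_{YZ|X}(y,z|x)>0\},\\
&d_z(a,b)=\EE[q(b,Y)-q(a,Y)\,|\,X=a,Z=z],\qquad a,b\in\Sc_z.
\end{align}
Classical side information is a random variable $U$ with $U-X-(Y,Z)$, and $X'$ is then a sample from the posterior given $(Z,U)$. Hence $G(\rho,\tau)=\EE[g(\pi)]$, where $\pi=P_{X|U}(\cdot|U)$ and
\begin{equation}\label{eq:g}
g(\pi)=\sum_z(\pi V)(z)\sum_{a,b\in\Sc_z}\mu_{\pi,z}(a)\mu_{\pi,z}(b)\,d_z(a,b),\qquad \mu_{\pi,z}(a)=\frac{\pi(a)V(z|a)}{(\pi V)(z)}.
\end{equation}
We close this section with a quantity that summarizes the previous bounds.

\begin{definition}
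$\Mg$ is the set of classical receivers such that
\begin{equation}\label{eq:Mg}
\sum_{a,b}\mu(a)\mu(b)\,d_z(a,b)\ge0\quad\text{for every $z$ and every distribution $\mu$ on $\Sc_z$}.
\end{equation}
The \emph{genie bound} is $\RG(W)=\sup_P\RG(P,W)$, where $\RG(P,W)$ is the infimum of $I(X;Z)$ over $\Mg$ when $X\sim P$.
\end{definition}

Condition \eqref{eq:Mg} appears in \cite{SB2}. Section \ref{sec:compare} shows that all the bounds \eqref{eq:old} are at least $\RG(W)$.

\section{Main Results}\label{sec:main}

For $\zeta>0$, let
\begin{equation}
\Tc_\zeta(P,\rho)=\{\tau:\ |P_\tau-P|_\infty\le\zeta,\ G(\rho,\tau)\le\zeta\},
\end{equation}
where only classical $\tau$ are admitted if $\rho$ is classical. This set is nonempty, since $\tau_x=P(x)\proj{x}$ has zero gain. For $\rho\prec\rho'$, define the nonnegative quantities
\begin{equation}
\Delta_\zeta(P,\rho,\rho')=\sup_{\tau\in\Tc_\zeta(P,\rho)}\big[I(\rho'|\tau)-I(\rho|\tau)\big],\qquad \Delta(P,\rho,\rho')=\lim_{\zeta\downarrow0}\Delta_\zeta(P,\rho,\rho').
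\end{equation}
A \emph{chain} is a finite sequence of receivers $\rho^1\prec\dots\prec\rho^{k+1}$ whose last member is perfect. We set
\begin{equation}\label{eq:RQ}
\RQ(P,W)=\inf_{\text{chains}}\Big\{I(\rho^1|P)+\sum_{j=1}^k\Delta(P,\rho^j,\rho^{j+1})\Big\},
\end{equation}
and let $\RC(P,W)$ be the same infimum over chains of classical receivers.

\begin{theorem}\label{th:main}
For every channel $W$ and metric $q$,
\begin{equation}
C_q(W)\le\RQ(W)\le\RC(W),
\end{equation}
where $\RQ(W)=\max_P\RQ(P,W)$ and $\RC(W)=\max_P\RC(P,W)$. Moreover, if $R>\RQ(P,W)$, there is $\zeta>0$ such that every codebook of any length, with rate at least $R$ and $|P_{\Cc_n}-P|_\infty\le\zeta$, has $P_e^q(\Cc_n,W)\ge\zeta/\Gamma$.
\end{theorem}
\begin{IEEEproof}
See Section \ref{sec:pfmain}.
\end{IEEEproof}

Expression \eqref{eq:RQ} involves a single use of the channel. For classical receivers, Carath\'eodory's theorem allows $U$ to be restricted to $J+2$ values. For quantum receivers the dimension of $\tau$ is unrestricted, and the bound is applied through operator inequalities such as the hypothesis of the next corollary.

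\begin{corollary}\label{cor:one}
Suppose that for some $\eta>0$ we have $G(\rho,\tau)\ge\eta D(\rho,\tau)$ for all $\tau$. Then $\RQ(W)\le\max_PI(\rho|P)$. If $\rho$ is classical, it is enough to consider classical $\tau$, and the conclusion holds for $\RC(W)$.
\end{corollary}

The bound also has a sphere-packing form.

\begin{theorem}\label{th:sp}
Let $\Cc_n$ be constant composition codebooks of rate at least $R$ whose compositions converge to $P$. Then
\begin{equation}\label{eq:sp}
\limsup_{n\to\infty}-\frac1n\log P_e^q(\Cc_n,W)\le\inf_{W'\ll W:\ \RQ(P,W')<R}D(W'\|W|P),
\end{equation}
where $W'\ll W$ means that $W'(y|x)=0$ whenever $W(y|x)=0$.
\end{theorem}
\begin{IEEEproof}
See Section \ref{sec:pfsp}.
\end{IEEEproof}

When $\Xc=\{0,1\}$, the decoder uses the output only through $\ell(y)=q(1,y)-q(0,y)$. Let $C_\ell(W)$ be the Shannon capacity of the channel from $X$ to $\ell(Y)$. The receiver $Z=\ell(Y)$ belongs to $\Mg$, so $0\le\RG(W)\le C_\ell(W)$. The next theorem shows that the genie bound can be tight only at the two ends of this range.

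\begin{theorem}\label{th:binary}
For every binary-input channel $W$ and every metric $q$, if $0<\RG(W)<C_\ell(W)$, then
\begin{equation}
C_q(W)\le\RQ(W)\le\RC(W)<\RG(W).
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Section \ref{sec:pfbinary}.
\end{IEEEproof}

\subsection{Examples}\label{sec:examples}

The usual test case is the pair from \cite{counter},
\begin{equation}
W=\begin{bmatrix}0.97&0.03&0\\0.1&0.1&0.8\end{bmatrix},\qquad q=\begin{bmatrix}0&0&0\\0&\log0.5&\log1.36\end{bmatrix}.
\end{equation}
Here $\ell$ is injective, so $C_\ell(W)=C(W)=0.7133$ bits/use. The achievable rate of \cite{counter} and the bound of \cite{KG2} give $0.199\le\RG(W)\le0.5$. By Theorem \ref{th:binary}, none of the previous bounds equals the capacity of this example, however well it is optimized. We have not computed the size of the improvement for this pair.

Our second example is an instance of nearest-neighbour decoding in non-Gaussian noise \cite{LapNN}. For $0<\delta<\frac12$ and $0<p<\frac12$, let $W_{p,\delta}$ be the channel
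\begin{equation}\label{eq:impulse}
Y=X+N,\qquad X\in\{+1,-1\},\qquad \PP\Big[N=\frac\delta p\Big]=\PP\Big[N=-\frac\delta p\Big]=p,\qquad\PP[N=0]=1-2p,
\end{equation}
with $N$ independent of $X$. The metric is $q(x,y)=xy/2$, which selects the codeword closest to $\yv$ in Euclidean distance. Unless $\delta/p\in\{1,2\}$, the Shannon capacity is 1 bit/use. Table \ref{tab:numbers} lists bounds for $\delta=0.45$, which are derived in Section \ref{sec:pfdistance}.

\begin{table}[h]
\centering
\caption{Bounds for the channel $W_{p,\delta}$ with $\delta=0.45$}
\label{tab:numbers}
\begin{tabular}{lll}
\toprule
Quantity & Impulse probability & Value (bits/use)\\
\midrule
Previous bounds, $\RG$ & every $p$ & $\ge0.230$\\
Classical receivers, $\RC$ & $p=10^{-2}$ & $\le0.162$\\
Classical receivers, $\RC$ & every $p$ & $\ge0.073$\\
Quantum receivers, $\RQ$ & $p=10^{-7}$ & $\le0.055$\\
Mismatch capacity, $C_q$ & every $p$ & $\ge0.007$\\
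\bottomrule
\end{tabular}
\end{table}

\subsection{Comparison with other bounds}\label{sec:compare}

The bound of \cite{KG2} is shown there to improve on its predecessors, so it is enough to examine \cite{KG2} and \cite{SB2}. Both require $\EE[q(X',Y)]\ge\EE[q(X,Y)]$ for every $X'$ in a certain class with $X'-(X,Z)-Y$. In \cite{KG2} the class consists of all such $X'$ with $P_{X'Z}=P_{XZ}$. In \cite{SB2}, $X'$ and $X$ are independent and identically distributed given $(U,Z)$, where $U$ may depend on both $X$ and $Z$.

Let $P$ be positive, and fix $z$ and a distribution $\mu$ on $\Sc_z$. For small $\varepsilon>0$, choose an event $\mathcal A\subset\{Z=z\}$, independent of $Y$ given $(X,Z)$, with $\PP[\mathcal A,X=a]=\varepsilon\mu(a)$. On $\mathcal A$, let $U$ be a special symbol and draw $X'$ afresh from $\mu$. Elsewhere let $U=X'=X$. This $X'$ lies in both classes, and
\begin{equation}
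\EE[q(X',Y)-q(X,Y)]=\varepsilon\sum_{a,b}\mu(a)\mu(b)d_z(a,b).
\end{equation}
Both sets are therefore contained in $\Mg$. If $P$ has zeros, we let $Z$ reveal the unused inputs, which does not change $I(X;Z)$. It follows that the previous bounds are at least $\RG(P,W)$ for every $P$.

Theorem \ref{th:main} holds even when ties favour the transmitted message, so it cannot detect errors that are caused only by ties. The comparison for general alphabets therefore needs a nondegeneracy condition.

\begin{definition}
The pair $(W,q)$ is \emph{nondegenerate} if for all $a\ne b$ there are $y,y'$ with $W(y|a)W(y'|b)>0$ and
\begin{equation}\label{eq:nondeg}
q(b,y)-q(a,y)>q(b,y')-q(a,y').
\end{equation}
A classical receiver is \emph{neutral} if, for every $z$ and all $a,b\in\Sc_z$, the function $q(b,\cdot)-q(a,\cdot)$ is constant on $\Yc_{a,z}\cup\Yc_{b,z}$.
\end{definition}

\begin{theorem}\label{th:compare}
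Let $(W,q)$ be nondegenerate, let $P_{YZ|X}\in\Mg$, and let $X\sim P$.
\begin{enumerate}
\item $\RC(P,W)\le I(X;Z)$. In particular, $\RC(W)\le\RG(W)$.
\item If $P$ is positive, the receiver is not neutral, and the rows of $P_{Z|X}$ are linearly independent, then $\RC(P,W)<I(X;Z)$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Section \ref{sec:pfcompare}.
\end{IEEEproof}

Suppose that $W$ is positive, $|\Yc|\ge2$, and each function $q(b,\cdot)-q(a,\cdot)$ with $a\ne b$ is injective, as is the case for almost every metric. Then $(W,q)$ is nondegenerate. Also, each output of a neutral receiver determines either $X$ or $Y$, so such a receiver has $I(X;Z)\ge I(X;Y)$. Part 2 therefore applies to every receiver in $\Mg$ with linearly independent rows that improves on $I(X;Y)$.

The exponents can be compared in the same way. Let $(W,q)$ be nondegenerate and $P$ positive. Suppose that a receiver satisfies \eqref{eq:Mg} for a channel $W'\ll W$ and has $I(X;Z)<R$. Use it with probability $1-\varepsilon$, and with probability $\varepsilon$ use $W$ together with the perfect receiver. The channel $W''=(1-\varepsilon)W'+\varepsilon W$ is nondegenerate, so part 1 gives $\RQ(P,W'')<R$ for small $\varepsilon$. By convexity, $D(W''\|W|P)\le D(W'\|W|P)$. Hence the right-hand side of \eqref{eq:sp} is at most the exponents of \cite{KG2,SB2} at every rate below $R$.

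\section{Relation to the Minimum Distance Problem}\label{sec:distance}

Consider the channel \eqref{eq:impulse}. Call an impulse \emph{adverse} if its sign is opposite to that of the input, and \emph{aligned} otherwise. Flipping one transmitted symbol changes the metric by
\begin{equation}\label{eq:flip}
q(-X,Y)-q(X,Y)=-1-XN\le\frac\delta p\,\one\{\text{adverse impulse}\}-1.
\end{equation}
There are about $pn$ adverse impulses. A competing codeword that differs from the transmitted one at all of them collects about $\delta n$, and it pays one unit for each position in which it differs. Thus $\delta$ acts as a distance requirement.

Let $R_2(\delta)$ be the upper limit, as $n\to\infty$, of the largest rate of a binary code of length $n$ and minimum distance at least $\delta n$. The Gilbert--Varshamov bound states that $R_2(\delta)\ge1-h(\delta)$, and whether it is tight is a long-standing open problem.

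A pair of states $\omega=(\omega_+,\omega_-)$ is \emph{symmetric} if a unitary exchanges the two. Let $\chi(\omega)$ be its Holevo information under the uniform distribution, and let $e(\omega)=F(\omega_+,\omega_-)$, where
\begin{equation}\label{eq:F}
F(A,B)=\tr\big[A(A+B)^{-1/2}B(A+B)^{-1/2}\big].
\end{equation}
Put
\begin{equation}
R_{\rm PG}(\delta)=\inf\{\chi(\omega):\ \omega\text{ symmetric},\ e(\omega)<\delta\}.
\end{equation}
Alrabiah and Guruswami \cite{AG} proved that $R_2(\delta)\le R_{\rm PG}(\delta)$, and found pairs for which this is strictly better than both MRRW bounds. Two pure states with overlap $2\sqrt{e(1-e)}$, where $e\le\frac12$, have
\begin{equation}\label{eq:pure}
e(\omega)=e,\qquad\chi(\omega)=h\big(\tfrac12-\sqrt{e(1-e)}\big),
\end{equation}
which gives the first MRRW bound.

\begin{theorem}\label{th:distance}
Let $W=W_{p,\delta}$ and $q(x,y)=xy/2$.
\begin{enumerate}
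\item For every $p$, we have $C_q(W)\ge R_2(\delta)$.
\item Let $\omega$ be symmetric, $e=e(\omega)$, and $u\ge1$. If $(u+2)p\le1$ and
\begin{equation}\label{eq:eu}
e_u+2p<\delta,\qquad\text{where } e_u=\Big(\sqrt e+\frac{\sqrt e+\sqrt2}{\sqrt u}\Big)^2,
\end{equation}
then $\RQ(W)\le\chi(\omega)+(u+2)p$. Consequently,
\begin{equation}\label{eq:sandwich}
R_2(\delta)\le\liminf_{p\to0}C_q(W_{p,\delta})\le\limsup_{p\to0}\RQ(W_{p,\delta})\le R_{\rm PG}(\delta).
\end{equation}
\item For every $p$, we have $\RG(W)\ge1-h(\delta/2)$. For every $p$ and every $L\ge1$, the product channel $W^L$ with metric $q^L$ satisfies
\begin{equation}\label{eq:elias}
\frac1L\min\{\RC(W^L),\RG(W^L)\}\ge1-h\Big(\frac{1-\sqrt{1-2\delta}}2\Big).
\end{equation}
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Section \ref{sec:pfdistance}.
\end{IEEEproof}

The two lower bounds in part 3 are the Hamming and Elias bounds. Since $R_{\rm PG}(\delta)$ is strictly below the Elias bound, neither the previous bounds nor $\RC$ converge to the mismatch capacity when applied to longer and longer blocks, even for binary inputs.

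The gaps are largest at low rates. Let $\delta=\frac12-\varepsilon$ and $p\le\varepsilon^4$, with $\varepsilon$ small. Condition \eqref{eq:eu} holds for the pure pair \eqref{eq:pure} with $e=\frac12-2\varepsilon$ and $u=16/\varepsilon^2$. Therefore
\begin{equation}
\Omega(\varepsilon^2)\le C_q(W)\le\RQ(W)\le O\big(\varepsilon^2\log\tfrac1\varepsilon\big),\qquad\RC(W)\ge\Omega(\varepsilon),\qquad\RG(W)>0.188.
\end{equation}
The new bound thus determines the capacity within a logarithmic factor in a regime where the previous bounds do not tend to zero.

Part 1 also shows how hard further progress must be. Removing this logarithmic factor from the upper bound would give $R_2(\frac12-\varepsilon)=O(\varepsilon^2)$, which is open. A converse that tends to $1-h(\delta)$ as $p\to0$ would prove that the Gilbert--Varshamov bound is tight. We do not know whether the first inequality in \eqref{eq:sandwich} is an equality.

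\section{Proofs of the Main Results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{th:main} and Corollary \ref{cor:one}}\label{sec:pfmain}

Fix a codebook $\Cc_n$ and a receiver $\rho$. Let $X^n$ be a uniformly chosen codeword, and let the systems $Q_1,\dots,Q_n$ be in the state $\rho^{(m)}=\bigotimes_i\rho_{x_{m,i}}$ when $X^n=\xv_m$. Define
\begin{equation}\label{eq:tau}
\tau^{(i)}_x=\frac1M\sum_{m:\,x_{m,i}=x}\ \bigotimes_{r\ne i}\rho_{x_{m,r}},\qquad\tau_x=\frac1n\bigoplus_{i=1}^n\tau^{(i)}_x.
\end{equation}
We call $\tau$ the side information \emph{generated} by $\rho$. It satisfies $P_\tau=P_{\Cc_n}$, and it is classical if $\rho$ is. Both $G(\cdot,\tau)$ and $I(\cdot|\tau)$ are the averages over $i$ of their values at $\tau^{(i)}$.

The proof rests on two lemmas. The first shows that a good code generates side information of small gain. The second bounds the information added by the next receiver in terms of the same side information.

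\begin{lemma}\label{lem:gain}
The side information generated by $\rho$ satisfies $G(\rho,\tau)\le\Gamma P_e^q(\Cc_n,W)$.
\end{lemma}
\begin{IEEEproof}
Let $\sigma=\frac1M\sum_m\rho^{(m)}$, and give the triple $(m,\yv,m')$ the probability
\begin{equation}\label{eq:joint}
\frac1{M^2}\,W^n(\yv|\xv_m)\tr\Big[\Big(\bigotimes_i\rho_{x_{m,i},y_i}\Big)\sigma^{-1/2}\rho^{(m')}\sigma^{-1/2}\Big].
\end{equation}
These numbers are nonnegative. If $W^n(\yv|\xv_m)>0$, the tensor product in \eqref{eq:joint} is supported within the support of $\sigma$. Summing over $m'$ therefore gives $W^n(\yv|\xv_m)/M$, the true joint distribution of the message and the output.

Fix $i$ and move the $i$th tensor factor to the front, so that $\sigma=\sum_x\rho_x\otimes\tau^{(i)}_x$. Sum \eqref{eq:joint} over $y_r$ for $r\ne i$, over $m$ with $x_{m,i}=x$, and over $m'$ with $x_{m',i}=x'$. The result is \eqref{eq:pgm} with side information $\tau^{(i)}$. Hence
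\begin{equation}
\EE[q^n(\xv_{m'},\yv)-q^n(\xv_m,\yv)]=\sum_iG(\rho,\tau^{(i)})=nG(\rho,\tau).
\end{equation}
The difference on the left is at most $n\Gamma$, and it can be positive only when the decoder makes an error.
\end{IEEEproof}

\begin{lemma}\label{lem:area}
Let $\rho\prec\rho'$, and let $Q'_1,\dots,Q'_n$ be the outputs of $\rho'$. If $\tau$ is generated by $\rho$, then
\begin{equation}
I(X^n;Q'^n)-I(X^n;Q^n)\le n\big[I(\rho'|\tau)-I(\rho|\tau)\big].
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $H_i=(Q'_1,\dots,Q'_{i-1},Q_{i+1},\dots,Q_n)$. Given $X_i$, the $i$th output is independent of the other inputs and outputs. By telescoping and the chain rule, the left-hand side equals $\sum_if_i(H_i)$, where
\begin{align}
f_i(H)&=I(X_i;Q'_i|H)-I(X_i;Q_i|H)\notag\\
&=I(X_i;Q'_i)-I(X_i;Q_i)-\big[I(Q'_i;H)-I(Q_i;H)\big].
\end{align}
Write the channel from $Q'_i$ to $Q_i$ as an isometry into $Q_iB_i$ followed by discarding $B_i$. The bracket then equals $I(B_i;H|Q_i)$, which cannot increase when a channel is applied to $H$. Degrading $Q'_1,\dots,Q'_{i-1}$ turns $H_i$ into $(Q_r)_{r\ne i}$. Hence $f_i(H_i)\le I(\rho'|\tau^{(i)})-I(\rho|\tau^{(i)})$, and we sum over $i$.
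\end{IEEEproof}

Now let $R>\RQ(P,W)$. Choose a chain and $\zeta>0$ such that
\begin{equation}\label{eq:choice}
\max_{|P'-P|_\infty\le\zeta}I(\rho^1|P')+\sum_{j=1}^k\Delta_\zeta(P,\rho^j,\rho^{j+1})<R.
\end{equation}
Suppose that $|P_{\Cc_n}-P|_\infty\le\zeta$ and $P_e^q(\Cc_n,W)<\zeta/\Gamma$. By Lemma \ref{lem:gain}, the side information generated by $\rho^j$ lies in $\Tc_\zeta(P,\rho^j)$ for each $j$. Let $I_j$ be the mutual information between $X^n$ and the $n$ outputs of $\rho^j$. Subadditivity and concavity of entropy give $I_1\le nI(\rho^1|P_{\Cc_n})$. Lemma \ref{lem:area} gives $I_{j+1}-I_j\le n\Delta_\zeta(P,\rho^j,\rho^{j+1})$. Since $I_{k+1}=\log M$, \eqref{eq:choice} shows that the rate is below $R$. This proves the last statement of the theorem.

If $|P'-P|_\infty\le\zeta/2$, then $\Tc_{\zeta/2}(P',\rho)\subset\Tc_\zeta(P,\rho)$, so \eqref{eq:choice} also gives $\RQ(P',W)<R$. Thus $\RQ(\cdot,W)$ is upper semicontinuous and attains its maximum, and the same holds for $\RC(\cdot,W)$. Finally, any sequence of codebooks has a subsequence whose average compositions converge. Hence $C_q(W)\le\RQ(W)$.

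For Corollary \ref{cor:one}, use the chain consisting of $\rho$ and the perfect receiver $\rho'$. Since $X'$ is obtained by measuring $QE$, data processing and Fano's inequality give
\begin{equation}
I(\rho'|\tau)-I(\rho|\tau)=H(X|QE)\le H(X|X')\le h(D(\rho,\tau))+D(\rho,\tau)\log J.
\end{equation}
On $\Tc_\zeta(P,\rho)$ we have $D(\rho,\tau)\le\zeta/\eta$, so $\Delta(P,\rho,\rho')=0$.

\subsection{Proof of Theorem \ref{th:sp}}\label{sec:pfsp}

Fix $W'\ll W$ with $\RQ(P,W')<R$, and fix $\varepsilon>0$. By Theorem \ref{th:main}, there is $c>0$ such that $P_e^q(\Cc_n,W')\ge c$ for all large $n$. By Chebyshev's inequality, the set
\begin{equation}
\Big\{\yv:\ W^n(\yv|\xv_m)\ge2^{-n(D(W'\|W|P)+\varepsilon)}\,W'^n(\yv|\xv_m)\Big\}
\end{equation}
has probability $1-o(1)$ under $W'^n(\cdot|\xv_m)$, uniformly in $m$. Restricting the error event to this set gives
\begin{equation}
P_e^q(\Cc_n,W)\ge(c-o(1))\,2^{-n(D(W'\|W|P)+\varepsilon)}.
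\end{equation}
Letting $\varepsilon\to0$ and optimizing over $W'$ proves \eqref{eq:sp}.

\subsection{Proof of Theorem \ref{th:compare}}\label{sec:pfcompare}

All receivers in this proof are classical. A \emph{mixture} of receivers selects one of them at random, independently of everything else, and reports which one was selected. Its gain and its information are the corresponding averages. Note that $g\ge0$ for every receiver in $\Mg$, by \eqref{eq:g}.

\subsubsection*{Part 1}
We construct a receiver $Z^\sharp$ whose gain is positive unless $U$ determines $X$. For each unordered pair $\{a,b\}$, take $y,y'$ as in \eqref{eq:nondeg}, introduce an output symbol $\{a,b\}$, and set
\begin{equation}
P_{YZ^\sharp|X}(y,\{a,b\}|a)=P_{YZ^\sharp|X}(y',\{a,b\}|b)=\lambda.
\end{equation}
In all remaining cases let $Z^\sharp=X$. This is possible for small $\lambda>0$. By \eqref{eq:g} and \eqref{eq:nondeg}, the symbol $\{a,b\}$ contributes a positive multiple of $\pi(a)\pi(b)/(\pi(a)+\pi(b))$ to the gain. Hence the gain of $Z^\sharp$ is at least $c\,\EE[\sum_{a\ne b}\pi(a)\pi(b)]$ for some $c>0$.

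For a receiver $Z$ in $\Mg$ and $\kappa>0$, let $Z_\kappa$ be the mixture that uses $Z^\sharp$ with probability $\kappa$ and $Z$ otherwise. If its gain is at most $\zeta$, then $\EE[\sum_{a\ne b}\pi(a)\pi(b)]\le\zeta/(\kappa c)$. This is the error probability of a posterior sample of $X$ given $U$, so $H(X|U)\to0$ as $\zeta\to0$ by Fano's inequality. Therefore
\begin{equation}\label{eq:last}
\Delta(P,Z_\kappa,\text{perfect})=0.
\end{equation}
It follows that $\RC(P,W)\le I(X;Z)+\kappa\log J$, and we let $\kappa\to0$.

\subsubsection*{Part 2}
We proceed in three steps. We first buy a gain of order $s$ with information of order $s^2$. We then spend this gain on erasing a fraction of order $s$ of the outputs. Finally, we show that restoring the erased outputs adds less information than the erasures removed.

\emph{Step 1.} We construct, for $0<s\le\frac12$, an additional output $T$ with the following properties:
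\begin{itemize}
\item[(a)] $I(X;T|Z,U)\le s^2$ for all side information $U$.
\item[(b)] The function \eqref{eq:g} of the receiver $(Z,T)$ satisfies $g_s(\pi)\ge s\psi(\pi)-c_1s^2$. Here $c_1$ and $\psi$ do not depend on $s$, and $\psi$ is bounded, continuous at $P$, and positive at $P$.
\item[(c)] Some receiver $Z'$ in $\Mg$ has the same conditional distribution given $X$ as $(Z,T)$.
\end{itemize}
If $g(P)>0$, take $T$ constant and $\psi=g$. Suppose now that $g(P)=0$, and put
\begin{equation}
f_{\pi,z,b}(y)=q(b,y)-\sum_x\mu_{\pi,z}(x)q(x,y).
\end{equation}
We claim that there are $z_0$ and $a,b\in\Sc_{z_0}$, possibly equal, such that $f_{P,z_0,b}$ is not constant on $\Yc_{a,z_0}$.

Since $g(P)=0$, each quadratic form in \eqref{eq:Mg} vanishes at $\mu_{P,z}$. This point is strictly positive on $\Sc_z$, so it is a local minimum of the form on $\mathbb R^{\Sc_z}$. The matrix with entries $d_z(a,b)+d_z(b,a)$ is therefore positive semidefinite. Its diagonal is zero, so the matrix is zero. If the claim were false, $q(b,\cdot)-q(a,\cdot)$ would be constant on $\Yc_{a,z}$, with value $d_z(a,b)$, and constant on $\Yc_{b,z}$, with value $-d_z(b,a)=d_z(a,b)$. The receiver would then be neutral, which proves the claim.

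Choose $t:\Yc\to[-\frac12,\frac12]$ such that
\begin{equation}
\EE[t(Y)|X=a,Z=z_0]=0,\qquad\EE[t(Y)f_{P,z_0,b}(Y)|X=a,Z=z_0]>0.
\end{equation}
Define $T\in\{+1,-1\}$ by
\begin{equation}
\EE[T|X=x,Y=y,Z=z]=\one\{z=z_0\}\big(s\one\{x=b\}+t(y)\one\{x=a\}\big).
\end{equation}
Then $\EE[T|X=x,Z=z]=s\one\{x=b,z=z_0\}$. Property (a) follows from $1-h(\frac{1+s}2)\le s^2$. For (c), make the same construction with $t\equiv0$, which leaves the sets $\Sc_z$ and the numbers $d_z(a,b)$ unchanged.

For (b), write $\mu=\mu_{\pi,z_0}$. The posterior of $X$ changes only when $Z=z_0$, where it becomes
\begin{equation}
\mu(x)\frac{1+Ts\one\{x=b\}}{1+Ts\mu(b)}=\mu(x)+Ts\,\mu(x)\big(\one\{x=b\}-\mu(b)\big)+O(s^2),
\end{equation}
uniformly in $\pi$. Hence
\begin{align}
g_s(\pi)&=g(\pi)+s\,(\pi V)(z_0)\,\mu(b)\,\EE[Tf_{\pi,z_0,b}(Y)|Z=z_0]+O(s^2)\notag\\
&=g(\pi)+s\psi(\pi)+O(s^2),
\end{align}
where
\begin{equation}
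\psi(\pi)=(\pi V)(z_0)\,\mu(a)\mu(b)\,\EE[t(Y)f_{\pi,z_0,b}(Y)|X=a,Z=z_0].
\end{equation}
Since $g\ge0$, this proves (b).

\emph{Step 2.} Let $\beta=s\psi(P)/(8\Gamma)$, and take $s$ so small that $\beta\le\frac12$ and $c_1s\le\psi(P)/8$. Let $\rho^1$ output $(Z,T)$ with probability $1-\beta$ and an erasure with probability $\beta$. There is $\varepsilon_0>0$, independent of $s$, such that $\EE[\psi(\pi)]\ge\psi(P)/2$ whenever $\EE\|\pi-P\|_1\le\varepsilon_0$. For such side information,
\begin{equation}
G(\rho^1,\tau)\ge(1-\beta)\Big(\frac{s\psi(P)}2-c_1s^2\Big)-\beta\Gamma\ge\frac{s\psi(P)}{16}.
\end{equation}
For small $\zeta$, every $\tau\in\Tc_\zeta(P,\rho^1)$ therefore has $\EE\|\pi-P\|_1>\varepsilon_0$, and hence $\EE\|\pi-P_\tau\|_1\ge\varepsilon_0/2$. The rows of $V$ are linearly independent, so $\|\pi V-P_\tau V\|_1\ge c_2\|\pi-P_\tau\|_1$ for some $c_2>0$. By the inequalities of Pinsker and Jensen,
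\begin{equation}\label{eq:iota}
I(U;Z)\ge\iota:=\tfrac12(c_2\varepsilon_0/2)^2,
\end{equation}
and $\iota$ does not depend on $s$.

\emph{Step 3.} Let $\rho^2=Z'_\kappa$ with $0<\kappa\le\beta$. Then $\rho^1\prec\rho^2$, since the channel from $X$ to the output of $\rho^1$ is obtained by erasing outputs of $\rho^2$. Let $I_0$ be $I(X;Z)$ under input distribution $P$. For all side information, (a) gives
\begin{align}
I(\rho^2|\tau)-I(\rho^1|\tau)&\le\beta I(X;Z,T|U)+\kappa\log J\notag\\
&\le\beta\big(I(X;Z)-I(U;Z)+s^2\big)+\kappa\log J.
\end{align}
With \eqref{eq:iota}, this yields $\Delta(P,\rho^1,\rho^2)\le\beta(I_0-\iota+s^2)+\kappa\log J$. Also, $I(\rho^1|P)\le(1-\beta)(I_0+s^2)$. By \eqref{eq:last}, the chain formed by $\rho^1$, $\rho^2$ and the perfect receiver gives
\begin{equation}
\RC(P,W)\le I_0+s^2-\frac{\iota\,\psi(P)}{8\Gamma}\,s+\kappa\log J.
\end{equation}
This is smaller than $I_0$ if we choose first $s$ and then $\kappa$ small enough.

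\subsection{Proof of Theorem \ref{th:binary}}\label{sec:pfbinary}

We first show that a single receiver in $\Mg$ has capacity $\RG(W)$. For a distribution $w$ on $\Xc\times\Yc$, write $w_x=\sum_yw(x,y)$. Let $\mathcal K$ be the compact set of those $w$ for which
\begin{equation}
w_1\sum_yw(0,y)\ell(y)\ge w_0\sum_yw(1,y)\ell(y).
\end{equation}
Describe a receiver by the distribution $\nu$ of the posterior of $(X,Y)$ given $Z$ under a uniform input. For binary inputs, \eqref{eq:Mg} says that
\begin{equation}\label{eq:binflag}
\EE[\ell(Y)|X=0,Z=z]\ge\EE[\ell(Y)|X=1,Z=z]\quad\text{whenever }\Sc_z=\{0,1\}.
\end{equation}
Receivers in $\Mg$ therefore correspond to finitely supported probability measures $\nu$ on $\mathcal K$ with mean $W/2$. Under input distribution $P$, we have $I(X;Z)=\int\phi(P,w)\,d\nu(w)$, where
\begin{equation}
\phi(P,w)=2\sum_xP(x)w_x\log w_x-2\bar w\log\bar w,\qquad\bar w=\sum_xP(x)w_x.
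\end{equation}
The function $\phi$ is continuous, and it is concave in $P$.

The set of all probability measures on $\mathcal K$ with mean $W/2$ is convex and weakly compact. By Carath\'eodory's theorem, any such measure can be replaced by a finitely supported one without changing the integrals of finitely many continuous functions. The minimax theorem \cite{Sion} thus gives a measure $\nu^*$ with $\max_P\int\phi(P,w)\,d\nu^*=\RG(W)$.

Since $\RG(W)>0$, this maximum is attained at a positive $P^*$, where the derivative in $P$ vanishes. The derivative of $\phi$ at $P^*$ is continuous in $w$. We may therefore replace $\nu^*$ by a finitely supported measure with the same mean, and with the same value and derivative at $P^*$. By concavity, the resulting receiver $Z^*\in\Mg$ has $\max_PI(X;Z^*)=\RG(W)$.

We now check the hypotheses of Theorem \ref{th:compare}. The two rows of $P_{Z^*|X}$ are distinct because $\RG(W)>0$, so they are linearly independent. If $Z^*$ were neutral, each of its values would determine $X$ or $\ell(Y)$. We would then have $X-Z^*-\ell(Y)$ and $\RG(W)\ge C_\ell(W)$, contrary to assumption. Finally, if $(W,q)$ were degenerate, then $\ell(y)\le\ell(y')$ whenever $W(y|0)W(y'|1)>0$, and \eqref{eq:binflag} would force $Z^*$ to be neutral.

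Theorem \ref{th:compare} now gives $\RC(P,W)<\RG(W)$ for every positive $P$. For the two remaining distributions, the perfect receiver gives $\RC(P,W)=0$. Since the maximum over $P$ is attained, $\RC(W)<\RG(W)$.

\subsection{Proof of Theorem \ref{th:distance}}\label{sec:pfdistance}

\subsubsection*{Part 1}
Let $\delta'>\delta$, $\gamma=(\delta'-\delta)/2$ and $0<\beta<1$. Take a binary code $\mathcal B$ of length $L$, rate $r$ and minimum distance at least $\delta'L$. A greedy choice gives an outer code of length $k$ over the alphabet $\mathcal B$, with distance at least $\beta k$ and at least $2^{-k}|\mathcal B|^{(1-\beta)k}$ words. The concatenated code has rate at least $(1-\beta)r-1/L$.

Let $N_j$ be the number of adverse impulses in block $j$, and let
\begin{equation}
\xi_j=\max\Big\{0,\ \frac\delta pN_j-(\delta+\gamma)L\Big\}.
\end{equation}
The $\xi_j$ are independent and identically distributed, with $\EE[\xi_j]\le\delta\sqrt{L/p}$. By \eqref{eq:flip}, a block in which a competitor differs from the transmitted codeword contributes at most $\xi_j-\gamma L$ to the competitor's metric advantage. The advantage of every competitor is therefore at most $\sum_{j=1}^k\xi_j-\beta k\gamma L$. If $L$ is so large that $\delta\sqrt{L/p}<\beta\gamma L$, this is negative with probability tending to one as $k\to\infty$. Other lengths are reached by padding. Letting $L\to\infty$ along suitable codes $\mathcal B$, and then $\beta\to0$, gives $C_q(W)\ge R_2(\delta')$.

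Shortening a code in a fraction $\theta$ of its positions shows that $R_2(\delta/(1-\theta))\ge R_2(\delta)-\theta$. Letting $\delta'\downarrow\delta$ completes the proof.

\subsubsection*{Part 2}
We build a receiver whose space is the direct sum of three blocks. The first two are classical, each with basis $|+\rangle,|-\rangle$, and the third carries $\omega$. On input $x$, the receiver acts as follows.
\begin{itemize}
\item After an aligned impulse, it outputs $x$ in the first block.
\item After an adverse impulse, it outputs $-x$ in the second block.
\item If $N=0$, it outputs $x$ in the second block with probability $up/(1-2p)$, and otherwise the state $\omega_x$ in the third block.
\end{itemize}
Thus
\begin{equation}\label{eq:receiver}
\rho_x=p\proj{x}\ \oplus\ p\big(u\proj{x}+\proj{-x}\big)\ \oplus\ \big(1-(u+2)p\big)\omega_x.
\end{equation}
The second block is usually right, but it is wrong at every adverse impulse. This draws the sample $X'$ away from $X$ exactly where the decoder rewards a difference.

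The weights of the blocks do not depend on $x$. By symmetry and concavity, the Holevo information of $\omega$ is largest for the uniform input. Hence $\max_PI(\rho|P)\le\chi(\omega)+(u+2)p$.

Fix any side information $\tau$, and put $c=F(u\tau_+,\tau_-)+F(\tau_+,u\tau_-)$. Expression \eqref{eq:pgm} splits over the blocks, and the first block never gives $X'\ne X$. In the second block, the symbol $+$ has weights $up\,\tau_+$ and $p\,\tau_-$ under the two inputs. It gives $(X,X')=(-,+)$ with probability $pF(u\tau_+,\tau_-)$, always at an adverse impulse. It gives $(X,X')=(+,-)$ with the same probability, always with $N=0$. The symbol $-$ behaves in the same way with the inputs exchanged. The third block occurs only when $N=0$. By \eqref{eq:flip},
\begin{align}
D(\rho,\tau)&=2pc+\big(1-(u+2)p\big)\,2F(\omega_+\otimes\tau_+,\omega_-\otimes\tau_-),\label{eq:D}\\
G(\rho,\tau)&=\delta c-D(\rho,\tau).\label{eq:G}
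\end{align}
Lemma \ref{lem:key} in the Appendix gives $D(\rho,\tau)\le(2p+e_u)c$. Therefore
\begin{equation}
G(\rho,\tau)\ge\Big(\frac\delta{2p+e_u}-1\Big)D(\rho,\tau),
\end{equation}
and the factor is positive by \eqref{eq:eu}. Corollary \ref{cor:one} proves the bound on $\RQ(W)$. If $e(\omega)<\delta$, then \eqref{eq:eu} holds for a fixed large $u$ and all small $p$, which gives \eqref{eq:sandwich}.

\subsubsection*{Part 3}
We use the uniform input distribution. Let $Z$ be a receiver in $\Mg$, and let $\theta_{x,z}$ be the probability of an adverse impulse given $X=x$ and $Z=z$. If $\Sc_z$ contains both inputs, then \eqref{eq:Mg} and \eqref{eq:flip} give $\frac\delta p(\theta_{+,z}+\theta_{-,z})\ge2$. Multiplying by $\min_xP_{XZ}(x,z)$ and summing over $z$, we obtain
\begin{equation}
2\sum_z\min_xP_{XZ}(x,z)\le\frac\delta p\sum_{x,z}P_{XZ}(x,z)\theta_{x,z}=\delta.
\end{equation}
Thus $X$ can be guessed from $Z$ with error probability at most $\delta/2$, and Fano's inequality gives $I(X;Z)\ge1-h(\delta/2)$.

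For \eqref{eq:elias}, we follow the argument for classical channels in \cite{AG}. Let $P$ be uniform on $\{+1,-1\}^L$, and let $\rho$ be a classical receiver for $W^L$ with output $Z$ and $G(\rho,P)\ge0$. By \eqref{eq:flip}, $\sum_i\PP[X'_i\ne X_i]\le L\delta$. With $v_i=\EE[X_i|Z]$, we have $\PP[X'_i\ne X_i]=(1-\EE[v_i^2])/2$, so the average of $\EE[v_i^2]$ over $i$ is at least $1-2\delta$. The function
\begin{equation}
\varphi(t)=1-h\Big(\frac{1-\sqrt t}2\Big)=\frac1{\ln2}\sum_{r\ge1}\frac{t^r}{2r(2r-1)}
\end{equation}
is increasing and convex. Since the $X_i$ are independent,
\begin{equation}\label{eq:jensen}
I(X^L;Z)\ge\sum_iI(X_i;Z)=\sum_i\EE[\varphi(v_i^2)]\ge L\varphi(1-2\delta).
\end{equation}
Every receiver in $\Mg$ has $G(\rho,P)\ge0$, which proves the claim for $\RG$.

Given a classical chain, let $j$ be the first index with $G(\rho^j,P)\ge0$. It exists because the perfect receiver has zero gain. For $i<j$, the side information $P$ belongs to $\Tc_\zeta(P,\rho^i)$ for every $\zeta$, so $\Delta(P,\rho^i,\rho^{i+1})\ge I(\rho^{i+1}|P)-I(\rho^i|P)$. The value of the chain is thus at least $I(\rho^j|P)$, and \eqref{eq:jensen} applies.

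\subsubsection*{The entries of Table \ref{tab:numbers}}
The lower bounds follow from parts 1 and 3. For $p=10^{-7}$, apply part 2 with $u=10^4$ and the pure pair \eqref{eq:pure} with $e=0.4225$. Then $e_u<0.4498$ and $\chi(\omega)<0.0533$, so $\RQ(W)<0.055$.

For $p=10^{-2}$, use \eqref{eq:receiver} with $u=8$, and let $\omega$ be a binary symmetric channel with crossover probability $r=0.3$. This receiver is classical. For a value of $U$ with $v=\pi(+)\pi(-)$, the contributions to $c$ and to $2F(\omega_+\otimes\tau_+,\omega_-\otimes\tau_-)$ are, per unit probability,
\begin{equation}
\frac{u(1+u)v}{u+(u-1)^2v}\qquad\text{and}\qquad\frac{2r(1-r)v}{r(1-r)+(1-2r)^2v}.
\end{equation}
The ratio of the second to the first is monotone in $v\in(0,\frac14]$, with end values $2/9$ and $0.4725$. By \eqref{eq:D}, $D(\rho,\tau)\le0.44525\,c$, and $0.44525<\delta$. Equation \eqref{eq:G} and Corollary \ref{cor:one} now give
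\begin{equation}
\RC(W)\le0.01+0.09\big(1-h(\tfrac19)\big)+0.9\big(1-h(0.3)\big)<0.162.
\end{equation}

\appendix[Auxiliary Lemmas]

The function $F$ in \eqref{eq:F} is defined for positive semidefinite $A$ and $B$. It is symmetric, homogeneous of degree one, additive over direct sums, and invariant under isometric embeddings. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the Hilbert--Schmidt norm and inner product, and $|V|=(V^\dagger V)^{1/2}$. We use four known results.
\begin{itemize}
\item[(F1)] If $A$ is supported within the support of $\sigma$, then $\tr[A\sigma^{-1/2}A\sigma^{-1/2}]$ does not increase when a quantum channel is applied to both $A$ and $\sigma$ \cite{ML}.
\item[(F2)] For every matrix $X$, the function $(A,B)\mapsto\tr[X^\dagger A^{1/2}XB^{1/2}]$ is jointly concave \cite{Lieb}.
\item[(F3)] For matrices of the same size, $\big\||V|-|V'|\big\|\le\sqrt2\,\|V-V'\|$ \cite{AY}.
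\item[(F4)] Given two orthogonal projectors on a finite-dimensional space, the space is an orthogonal sum of subspaces that are invariant under both and on which each has rank at most one (Jordan's lemma; see \cite{Halmos}).
\end{itemize}
With $\sigma=A+B$ we have $F(A,B)=\tr A-\tr[A\sigma^{-1/2}A\sigma^{-1/2}]$. By (F1), $F$ does not decrease under quantum channels. Discarding the label of a direct sum then gives
\begin{equation}\label{eq:super}
F(A,B)+F(A',B')\le F(A+A',B+B').
\end{equation}

\begin{lemma}\label{lem:gram}
Let $A=V_0V_0^\dagger$, $B=V_1V_1^\dagger$ and $V=[V_0\ V_1]$. Then $F(A,B)$ is the squared norm of the upper right block of $|V|$. If $V'$ factors $(A',B')$ in the same way, with blocks of the same sizes, then
\begin{equation}\label{eq:lip}
\big|\sqrt{F(A,B)}-\sqrt{F(A',B')}\big|\le\|V-V'\|.
\end{equation}
\end{lemma}
\begin{IEEEproof}
The matrix $V^\dagger(A+B)^{-1/2}V$ is positive semidefinite and its square is $V^\dagger V$, so it equals $|V|$. Its upper right block is $V_0^\dagger(A+B)^{-1/2}V_1$, whose squared norm is $F(A,B)$. An off-diagonal block of a Hermitian matrix has at most $1/\sqrt2$ times the norm of the matrix. Hence (F3) gives \eqref{eq:lip}.
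\end{IEEEproof}

\begin{lemma}\label{lem:contract}
If $\alpha$ and $\beta$ are unit vectors with $|\alpha^\dagger\beta|=\gamma$, then
\begin{equation}
F(A\otimes\alpha\alpha^\dagger,B\otimes\beta\beta^\dagger)\le\gamma^2F(A,B).
\end{equation}
\end{lemma}
\begin{IEEEproof}
We may assume that $\alpha^\dagger\beta=\gamma$. With $V$ as in Lemma \ref{lem:gram}, let $\Phi=V^\dagger V$, and let $\Psi$ be $\Phi$ with the signs of its off-diagonal blocks reversed. Reversing these signs is a unitary conjugation, so Lemma \ref{lem:gram} gives $8F(A,B)=\|\Lambda\|^2$, where $\Lambda=\Phi^{1/2}-\Psi^{1/2}$.

Replacing $V$ by $[V_0\otimes\alpha\ \ V_1\otimes\beta]$ multiplies the off-diagonal blocks of $\Phi$ by $\gamma$. With $r=(1-\gamma)/2$, the new matrices are
\begin{equation}
\Phi_\gamma=(1-r)\Phi+r\Psi,\qquad\Psi_\gamma=(1-r)\Psi+r\Phi.
\end{equation}
We must show that $\Lambda_\gamma=\Phi_\gamma^{1/2}-\Psi_\gamma^{1/2}$ satisfies $\|\Lambda_\gamma\|\le\gamma\|\Lambda\|$. By adding a small multiple of the identity and passing to the limit, we may assume that $\Phi$ is positive definite.

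For positive definite $S$ and $T$, define $\mathcal L_{S,T}(X)=S^{1/2}X+XT^{1/2}$. This map is self-adjoint and invertible, and it sends $S^{1/2}-T^{1/2}$ to $S-T$. In particular,
\begin{equation}\label{eq:syl}
\Phi-\Psi=\mathcal L_{\Phi,\Psi}(\Lambda)=\mathcal L_{\Psi,\Phi}(\Lambda).
\end{equation}
By (F2), the quantity
\begin{equation}
\|\mathcal L_{S,T}(X)\|^2=\tr[X^\dagger SX]+\tr[XTX^\dagger]+2\tr[X^\dagger S^{1/2}XT^{1/2}]
\end{equation}
is jointly concave in $(S,T)$. Take $X=\mathcal L_{\Phi_\gamma,\Psi_\gamma}^{-1}(\Lambda_\gamma)$. Since $\Phi_\gamma-\Psi_\gamma=\gamma(\Phi-\Psi)$,
\begin{align}
\|\Lambda_\gamma\|^2&=2\gamma\,{\rm Re}\langle X,\Phi-\Psi\rangle-\|\mathcal L_{\Phi_\gamma,\Psi_\gamma}(X)\|^2\notag\\
&\le2\gamma\,{\rm Re}\langle X,\Phi-\Psi\rangle-(1-r)\|\mathcal L_{\Phi,\Psi}(X)\|^2-r\|\mathcal L_{\Psi,\Phi}(X)\|^2.\label{eq:conc}
\end{align}
For either of the two maps $\mathcal L$ in \eqref{eq:syl},
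\begin{equation}
2\gamma\,{\rm Re}\langle X,\Phi-\Psi\rangle-\|\mathcal L(X)\|^2=2\gamma\,{\rm Re}\langle\mathcal L(X),\Lambda\rangle-\|\mathcal L(X)\|^2\le\gamma^2\|\Lambda\|^2.
\end{equation}
Averaging these two inequalities with weights $1-r$ and $r$ bounds \eqref{eq:conc} by $\gamma^2\|\Lambda\|^2$.
\end{IEEEproof}

The last lemma holds for side information of any dimension. It shows that side information which prevents the second block of \eqref{eq:receiver} from misleading the measurement also removes, in proportion, the errors caused by $\omega$.

\begin{lemma}\label{lem:key}
Let $\omega$ be a symmetric pair with $e=e(\omega)$, let $u\ge1$, and let $e_u$ be as in \eqref{eq:eu}. For all positive semidefinite $A$ and $B$,
\begin{equation}\label{eq:key}
2F(\omega_+\otimes A,\omega_-\otimes B)\le e_u\big(F(uA,B)+F(A,uB)\big).
\end{equation}
\end{lemma}
\begin{IEEEproof}
By symmetry, $F(a\omega_+,b\omega_-)=F(b\omega_+,a\omega_-)$ for $a,b\ge0$. Hence \eqref{eq:super} gives
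\begin{equation}\label{eq:prior}
2F(a\omega_+,b\omega_-)\le(a+b)e.
\end{equation}

We first show that if $A'$ and $B'$ are supported in the ranges of projectors $\Pi_0$ and $\Pi_1$, respectively, then
\begin{equation}\label{eq:exact}
2F(\omega_+\otimes A',\omega_-\otimes B')\le e\big(\tr[A'\Pi_1]+\tr[B'\Pi_0]\big).
\end{equation}
Pinch $A'$ and $B'$ to the subspaces given by (F4). This is a quantum channel, so it does not decrease the left-hand side, and it leaves the right-hand side unchanged. In the $j$th subspace the matrices become $a_j\alpha_j\alpha_j^\dagger$ and $b_j\beta_j\beta_j^\dagger$, where the unit vectors $\alpha_j$ and $\beta_j$ span the ranges of the two projectors there. A subspace on which either projector vanishes contributes zero to both sides. For the other subspaces, put $\gamma_j=|\alpha_j^\dagger\beta_j|$. By Lemma \ref{lem:contract} and \eqref{eq:prior}, the left-hand side of \eqref{eq:exact} is at most $e\sum_j\gamma_j^2(a_j+b_j)$, which equals the right-hand side.

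We now construct projectors that nearly support $A$ and $B$. Put $c_0=F(uA,B)$, $c_1=F(A,uB)$ and $c=c_0+c_1$, and let
\begin{equation}
M_0=(uA+B)^{-1/2}\,uA\,(uA+B)^{-1/2},\qquad M_1=(A+uB)^{-1/2}\,uB\,(A+uB)^{-1/2}.
\end{equation}
Both matrices lie between $0$ and $I$. Directly from \eqref{eq:F},
\begin{equation}\label{eq:tests}
\tr[BM_0]=c_0,\qquad\tr[A(I-M_0)]=\frac{c_0}u,\qquad\tr[AM_1]=c_1,\qquad\tr[B(I-M_1)]=\frac{c_1}u.
\end{equation}
Double the space, replacing $A$ and $B$ by $A\oplus0$ and $B\oplus0$. For $i=0,1$, the matrix
\begin{equation}
\Pi_i=\begin{bmatrix}M_i&(M_i-M_i^2)^{1/2}\\(M_i-M_i^2)^{1/2}&I-M_i\end{bmatrix}
\end{equation}
is an orthogonal projector, and \eqref{eq:tests} holds with $\Pi_i$ in place of $M_i$.

Let $V_0=A^{1/2}$, $V_1=B^{1/2}$ and $V'_i=\Pi_iV_i$, and put $A'=V'_0V_0'^\dagger$ and $B'=V'_1V_1'^\dagger$. By \eqref{eq:tests},
\begin{equation}
\|V_i-V'_i\|^2=\frac{c_i}u,\qquad\|\Pi_1V_0\|^2=c_1,\qquad\|\Pi_0V_1\|^2=c_0.
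\end{equation}
The triangle inequality gives
\begin{equation}\label{eq:tri}
\big(\tr[A'\Pi_1]+\tr[B'\Pi_0]\big)^{1/2}=\big\|[\Pi_1V'_0\ \ \Pi_0V'_1]\big\|\le\sqrt c+\sqrt{c/u}.
\end{equation}
Apply \eqref{eq:lip} to the factor $[\omega_+^{1/2}\otimes V_0\ \ \omega_-^{1/2}\otimes V_1]$ and its primed version, which are at distance $\sqrt{c/u}$. Together with \eqref{eq:exact} and \eqref{eq:tri}, this yields
\begin{equation}
\sqrt{2F(\omega_+\otimes A,\omega_-\otimes B)}\le\sqrt e\,\big(\sqrt c+\sqrt{c/u}\big)+\sqrt{2c/u}=\sqrt{e_uc},
\end{equation}
which is \eqref{eq:key}.
\end{IEEEproof}

\end{document}
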